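# Dot-depth One from Left to Right

Claude

*Autonomous unpublished manuscript*

**Abstract**

Knast's Theorem characterizes the languages of dot-depth one by an identity on their syntactic semigroups. We prove it by a single induction which reads two words from left to right and compares the first places where the $\mathcal R$-class drops. The same argument gives Kufleitner and Lauser's characterizations of the fragments without min- or max-predicate, and an easier version of it handles dot-depth 1/2. The proofs are self-contained. In all cases, monomials of degree at most $(n+1)^2$ suffice for a recognizing semigroup with $n$ elements.

## 1 Introduction

Cohen and Brzozowski [1] classified the star-free languages by their dot-depth, and Thomas [15] identified this parameter with quantifier alternation in first-order logic. Dot-depth 1/2 corresponds to the existential fragment $\Sigma_1[<,+1,\min,\max]$, and dot-depth one to its Boolean closure. Effective algebraic characterizations of these two levels are due to Pin and Weil [9] and to Knast [5], respectively. Kufleitner and Lauser [7] reproved both results with polynomial bounds and extended them to the signatures lacking min, max, or both.

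The difficult part is to show that Knast's identity is sufficient for dot-depth one. The original proof rests on a theorem about graph congruences [6], and Thérien [14] simplified it using finite categories. Kufleitner and Lauser [7, 8] adapt Klíma's proof [3] of Simon's Theorem [12]. They take the $\mathcal R$-factorization of one word and the $\mathcal L$-factorization of another, transfer each to the other word, check that the factors interleave and overlap in the same way, and then exchange the gaps one at a time. Place and Zeitoun [10, 11] obtain Knast's Theorem from much more general results on Boolean polynomial closure, which rely on constructions of covers.

We give a proof which works from one side only. Each word is first recoded as a path in a graph. Two paths with the same short subwords are then followed until they leave the current $\mathcal R$-class. If they leave by the same edge, induction applies. If they leave by different edges, then these edges lie on a cycle which can be pumped in both paths, and the two pumped paths are the two sides of Knast's identity. This is Proposition 10. No $\mathcal L$-factorization is needed, so there are no interleavings or overlaps to compare. All four signatures are covered by one argument, and the degree bounds of [7] improve; see Section 6.

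The scheme of the induction is due to Klíma and Polák [4], who used it for piecewise testable languages and locally confluent acyclic automata. The recoding is the familiar one behind the delay theorem of Straubing [13] and Tilson [16]. Our contribution is the observation that the induction carries over to paths, and that Knast's identity supplies the confluence it requires. None of the results just mentioned is assumed.

## 2 Preliminaries

**Words and Languages** We fix a finite non-empty alphabet $\Gamma$. Languages are subsets of $\Gamma^+$, and $\varepsilon$ is the empty word. A *factor* of a word consists of consecutive letters, whereas a *subword* is any subsequence. Over any alphabet, $u\sim_k v$ means that $u$ and $v$ have the same subwords of length at most $k$. We use two properties of this equivalence.

- **(S1)** If $u\sim_k v$, then $wu\sim_k wv$.
- **(S2)** If $xau\sim_k yav$ with $k\ge1$, and the letter $a$ occurs in neither $x$ nor $y$, then $u\sim_{k-1}v$.

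The first is immediate. For the second, note that $z$ is a subword of $u$ if and only if $az$ is a subword of $xau$.

A *monomial* is a language $w_1\Gamma^*w_2\cdots\Gamma^*w_\ell$, where the words $w_i\in\Gamma^*$ are not all empty. Its *degree* is $|w_1\cdots w_\ell|$. Only finitely many languages are monomials of a given degree.

Let $X$ be a non-empty set of positions of $u$. Replacing each maximal block of positions outside $X$ by $\Gamma^*$ gives a monomial $P(u,X)$ of degree $|X|$ which contains $u$. Every $v\in P(u,X)$ contains a *copy* of $X$. By this we mean a strictly increasing map from $X$ to the positions of $v$ which preserves labels, keeps adjacent positions adjacent, and sends the first (last) position of $u$, if it is in $X$, to the first (last) position of $v$.

**Finite Semigroups and Recognizable Languages** Let $S$ be a finite semigroup, let $E(S)$ be its set of idempotents, and let $S^1$ be $S$ with an identity adjoined. For a homomorphism $h:\Gamma^+\to S$ we put $h(\varepsilon)=1$. The integer $\omega\geq1$ is chosen so that all $\omega$-th powers in $S$ are idempotent. For $e\in E(S)$ we have $p\in Se$ if and only if $pe=p$.

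Green's preorders $q\le_{\mathcal R}p$, $q\le_{\mathcal L}p$ and $q\le_{\mathcal J}p$ mean $q\in pS^1$, $q\in S^1p$ and $q\in S^1pS^1$. The associated equivalences are $\mathcal R$, $\mathcal L$ and $\mathcal J$. Our inductions are on
$$d(p)=|\{q\in S\mid q<_{\mathcal R}p\}|.$$
Clearly $d(p)\le|S|-1$, and $q<_{\mathcal R}p$ implies $d(q)<d(p)$.

An *ordered semigroup* carries a partial order $\le$ compatible with multiplication. An *ideal* of a preorder is a downward closed set. The syntactic homomorphism of $L$ is denoted by $h_L:\Gamma^+\to\mathrm{Synt}(L)$. We put $h_L(x)\le h_L(y)$ if $uyv\in L$ implies $uxv\in L$ for all $u,v\in\Gamma^*$. Then $h_L(L)$ is a $\le$-ideal with preimage $L$.

The class $\mathbf B_{1/2}$ consists of the finite ordered semigroups in which $ese\le e$ for all $e\in E(S)$ and $s\in S$. The class $\mathbf B_1$ consists of the finite semigroups satisfying *Knast's identity*
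$$(exfy)^\omega\,exf\,(tesf)^\omega=(exfy)^\omega\,esf\,(tesf)^\omega$$
for all $e,f\in E(S)$ and $x,y,s,t\in S$.

**First-order Logic over Words** Fix $\mathcal C\subseteq\{\min,\max\}$ for the rest of the paper. The sentences of $\Sigma_1[<,+1,\mathcal C]$ have the form $\exists x_1\cdots\exists x_k\,\psi$. The variables range over positions, and $\psi$ is a quantifier-free formula built from labels, equality, order, successor and the predicates in $\mathcal C$. Here $\min(x)$ and $\max(x)$ hold at the first and the last position. The Boolean closure of this fragment is $\mathbb B\Sigma_1[<,+1,\mathcal C]$.

With $\mathcal C$ we associate a closure operator $\langle\cdot\rangle$ on languages and a preorder $\preceq$ on semigroups:

| $\mathcal C$ | $\langle L\rangle$ | $\preceq$ | $\preceq$-classes |
|---|---|---|---|
| $\{\min,\max\}$ | $L$ | $=$ | singletons |
| $\{\min\}$ | $L\Gamma^*$ | $\le_{\mathcal R}$ | $\mathcal R$-classes |
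| $\{\max\}$ | $\Gamma^*L$ | $\le_{\mathcal L}$ | $\mathcal L$-classes |
| $\emptyset$ | $\Gamma^*L\Gamma^*$ | $\le_{\mathcal J}$ | $\mathcal J$-classes |

For every homomorphism $h:\Gamma^+\to S$ and every $u\in\Gamma^+$, the definitions give
$$h(\langle u\rangle)\subseteq\{s\in S\mid s\preceq h(u)\},\quad\text{with equality if $h$ is onto.}\tag{1}$$
A *$\mathcal C$-monomial* is a language $\langle P\rangle$ for a monomial $P$. It is itself a monomial of the same degree.

The next two lemmas are well known, cf. [7, 15]. We include the usual arguments for completeness.

**Lemma 1.** *The languages definable in $\Sigma_1[<,+1,\mathcal C]$ are the finite unions of $\mathcal C$-monomials.*

*Proof.* To define $\langle w_1\Gamma^*\cdots\Gamma^*w_\ell\rangle$, take one variable for each letter of $w_1\cdots w_\ell$. Specify their labels, their order, and adjacency within each $w_i$. Require min of the first variable if $\min\in\mathcal C$ and $w_1\ne\varepsilon$, and proceed dually for max. Unions correspond to disjunctions.

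Conversely, let $\exists x_1\cdots\exists x_k\,\psi$ define $L$, and let $u\in L$. Let $X$ consist of witnesses for $x_1,\dots,x_k$ in $u$, their successors (where these exist), and the first and last positions. A copy of $X$ preserves the truth value of every atomic formula on the witnesses. In particular, two distinct non-adjacent witnesses remain separated by the successor of the left one. These truth values are also unaffected by attaching letters at an end whose predicate is not in $\mathcal C$. Hence $u\in\langle P(u,X)\rangle\subseteq L$, and the degree is at most $2k+2$. □

**Lemma 2.** *If $L$ is a positive Boolean combination of monomials, then $\mathrm{Synt}(L)\in\mathbf B_{1/2}$. If $L$ is a Boolean combination of monomials, then $\mathrm{Synt}(L)\in\mathbf B_1$.*

*Proof.* In both cases $\mathrm{Synt}(L)$ is a quotient of a subsemigroup of the product of the syntactic semigroups of the monomials, and in the positive case the quotient map preserves the order. It therefore suffices to consider one monomial $P$, say of degree $m$.

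Let $e=h_P(x)$ be idempotent, let $s=h_P(y)$, and suppose $uxv\in P$. Then $ux^{m+1}v\in P$. When this word is factorized according to $P$, one of the $m+1$ factors $x$ meets none of the $w_i$. Replacing it by $xyx$ gives another word in $P$, and so $uxyxv\in P$. Thus $ese\le e$.

Now let $e,f$ be idempotents and $x,y,s,t$ be elements of $\mathrm{Synt}(P)$. From $f\ge fy(exfy)^{\omega-1}esf$ and $e\ge exf(tesf)^{\omega-1}te$ we get
$$exf\ge(exfy)^\omega esf\qquad\text{and}\qquad esf\ge exf(tesf)^\omega.$$
Multiplying both inequalities by $(exfy)^\omega$ on the left and $(tesf)^\omega$ on the right gives Knast's identity. □

## 3 From Words to Paths

Let $h:\Gamma^+\to S$ be a homomorphism and let $n=|S|$. The conditions defining $\mathbf B_{1/2}$ and $\mathbf B_1$ only concern elements standing between idempotents. We therefore recode words so that every letter stands between two idempotents.

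Call $x\in\Gamma^+$ *stable* if $h(x)\in Se$ for some $e\in E(S)$. A word with a stable suffix is stable. Moreover, every $w\in\Gamma^n$ has a stable prefix. Indeed, if its $n$ non-empty prefixes have distinct images, then one of the images is idempotent. Otherwise some image $p$ satisfies $p=ps$ with $s\in S$, and hence $p=ps^\omega$. We write $w=\pi(w)\rho(w)$, where $\pi(w)$ is the shortest stable prefix, and we choose $e_w\in E(S)$ with $h(\pi(w))\in Se_w$.

The elements of $A=\Gamma^{n+1}$ are called *windows*. Let $a=vc'=cw$ be a window, with $c,c'\in\Gamma$ and $v,w\in\Gamma^n$. Then $c\,\pi(w)$ is a stable prefix of $a$, and $\pi(v)$ is the shortest one. Hence $c\,\pi(w)=\pi(v)z$ for some $z\in\Gamma^*$. Setting $g(a)=e_v\,h(z)\,e_w$, we obtain
$$h(\pi(v))\,g(a)=h(c\,\pi(w)).\tag{2}$$

We regard $a$ as an edge with source $e_v$ and target $e_w$. This defines a directed graph with vertex set $E(S)$ and edge set $A$. Its paths are words over $A$, and $\varepsilon$ is a path from each vertex to itself. Extend $g$ to a homomorphism $A^*\to S^1$ and write
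$$p\cdot x=p\,g(x)\qquad(p\in S,\ x\in A^*).$$
If $x$ is a path from $e$ to $f$ and $p\in Se$, then $p\cdot x\in Sf$. If $x$ is also non-empty, then $g(x)\in eSf$.

For $u\in\Gamma^+$, let $\hat u\in A^*$ list the factors of length $n+1$ of $u$, one for each starting position, from left to right. Since consecutive windows overlap in $n$ letters, $\hat u$ is a path.

**Lemma 3.** *Let $a,b\in A$ and let $e$ be the target of $a$. There exist $p\in Se$ and $r\in S^1$ such that $h(u)=(p\cdot x)\,r$ whenever $\hat u=axb$.*

*Proof.* Write $u=c_1\cdots c_{m+n}$ with $c_i\in\Gamma$, let $\hat u=a_1\cdots a_m$, and put $w_i=c_{i+1}\cdots c_{i+n}$. By (2) and induction on $i$,
$$h(\pi(w_0))\cdot a_1\cdots a_i=h(c_1\cdots c_i\,\pi(w_i)).$$
Hence we can take $p=h(\pi(w_0))\,g(a)$ and $r=g(b)\,h(\rho(w_m))$. These elements depend only on $a$ and $b$, because $w_0$ is a prefix of $a$ and $w_m$ is a suffix of $b$. □

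**Lemma 4.** *Let $\hat u=axb$ with $a,b\in A$, and let $z$ be a subword of $x$ with $|z|\le n-1$. Then $u$ lies in a monomial $P$ of degree at most $(n+1)^2$ such that every $v\in P$ satisfies $\hat v=ayb$ for some $y$ having $z$ as a subword.*

*Proof.* Select the first and the last window of $u$, and the windows forming one occurrence of $z$ in $x$. These are at most $n+1$ windows, so they cover a set $X$ of at most $(n+1)^2$ positions. A copy of $X$ preserves the contents of the selected windows and the order of their starting positions. It also keeps the first window first and the last window last. Take $P=P(u,X)$. □

## 4 Dot-depth 1/2

We start with the easier level. For $\mathcal C=\{\min,\max\}$, the following theorem characterizes dot-depth 1/2. Section 5 does not depend on it.

**Theorem 5** (Thomas [15], Pin/Weil [9], Kufleitner/Lauser [7])**.** *For $L\subseteq\Gamma^+$, these conditions are equivalent:*

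1. *Some sentence of $\Sigma_1[<,+1,\mathcal C]$ defines $L$.*
2. *$L$ is a finite union of $\mathcal C$-monomials.*
3. *$L$ is a positive Boolean combination of $\mathcal C$-monomials.*
4. *$\mathrm{Synt}(L)\in\mathbf B_{1/2}$ and $h_L(L)$ is a $\preceq$-ideal.*
5. *$L=h^{-1}(F)$ for a homomorphism $h:\Gamma^+\to S\in\mathbf B_{1/2}$ and a set $F$ which is both a $\le$-ideal and a $\preceq$-ideal.*

*If "5" holds, then degree at most $(|S|+1)^2$ suffices in "2".*

For the next two statements, we use the notation of Section 3 and assume $S\in\mathbf B_{1/2}$.

**Lemma 6.** *Let $u$ be a path from $e$ to $f$ and let $p\in Se$. Then $u$ has a subword $z$ with $|z|\le d(p)$ such that $p\cdot v\le p\cdot u$ for every path $v$ from $e$ to $f$ having $z$ as a subword.*

*Proof.* If $x$ and $y$ are paths from $e$ to the same vertex $e'$, then
$$p\cdot x\mathrel{\mathcal R}p\quad\Longrightarrow\quad p\cdot y\le p\cdot x.\tag{3}$$
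Indeed, $p\cdot y=(p\cdot x)s$ for some $s\in S^1$. Both $p\cdot x$ and $p\cdot y$ lie in $Se'$, so $p\cdot y=(p\cdot x)\,e'se'\le p\cdot x$.

We argue by induction on $d(p)$. If $p\cdot u\mathrel{\mathcal R}p$, then $z=\varepsilon$ works by (3). Otherwise, write $u=xau'$ with $a\in A$ and $p\mathrel{\mathcal R}p\cdot x>_{\mathcal R}p\cdot xa$. Let $z'$ be given by induction for $u'$ and $p\cdot xa$, and put $z=az'$. A path $v$ as in the statement has the form $yav'$ with $z'$ a subword of $v'$. By (3) and the choice of $z'$,
$$p\cdot yav'\le p\cdot xav'\le p\cdot xau'.\qquad\square$$

**Proposition 7.** *Every $u\in\Gamma^+$ lies in a monomial $P_u$ of degree at most $(n+1)^2$ such that $h(v)\le h(u)$ for all $v\in P_u$.*

*Proof.* If $|u|\le n+1$, take $P_u=\{u\}$. Otherwise $\hat u=axb$ with $a,b\in A$. Take $p,r$ from Lemma 3, then the subword $z$ of $x$ from Lemma 6, and then $P_u$ from Lemma 4. For $v\in P_u$ we have $\hat v=ayb$, where the path $y$ has the same endpoints as $x$ and has $z$ as a subword. Thus $h(v)=(p\cdot y)r\le(p\cdot x)r=h(u)$. □

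*Proof (Theorem 5).* Lemma 1 gives "1 ⇔ 2", and both "2 ⇒ 3" and "4 ⇒ 5" are immediate.

"3 ⇒ 4": Lemma 2 gives $\mathrm{Synt}(L)\in\mathbf B_{1/2}$. The property $\langle K\rangle=K$ holds for $\mathcal C$-monomials $K$ and is preserved by unions and intersections. So $\langle L\rangle=L$, and $h_L(L)$ is a $\preceq$-ideal by (1).

"5 ⇒ 2": Proposition 7 and (1) give $L=\bigcup_{u\in L}\langle P_u\rangle$. The degree bound makes this union finite. □

## 5 Dot-depth One

We turn to the main theorem. The case $\mathcal C=\{\min,\max\}$ is Knast's Theorem, since the conditions on $\preceq$-classes are then vacuous. The other three cases are Theorem 22 of [7], its dual, and Theorem 24 of [7].

**Theorem 8** (Thomas [15], Knast [5], Kufleitner/Lauser [7])**.** *For $L\subseteq\Gamma^+$, these conditions are equivalent:*

1. *Some sentence of $\mathbb B\Sigma_1[<,+1,\mathcal C]$ defines $L$.*
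2. *$L$ is a Boolean combination of $\mathcal C$-monomials.*
3. *$\mathrm{Synt}(L)\in\mathbf B_1$ and $h_L(L)$ is a union of $\preceq$-classes.*
4. *$L=h^{-1}(F)$ for a homomorphism $h:\Gamma^+\to S\in\mathbf B_1$ and a union $F$ of $\preceq$-classes.*

*If "4" holds, then degree at most $(|S|+1)^2$ suffices in "2".*

For the next three statements, we use the notation of Section 3 and assume $S\in\mathbf B_1$. Knast's identity enters only through the following confluence property; compare Lemmas 8 and 17 of [7].

**Lemma 9.** *Let $e,f\in E(S)$, and let $p\in Se$ and $q\in Sf$ satisfy $p\mathrel{\mathcal R}q$.*

1. *For all $s\in eSf$ and $t\in fSe$ we have $q\,(ts)^\omega=p\,s\,(ts)^\omega$.*
2. *If $e=f$, then $p=q$.*

*Proof.* Write $q=px$ and $p=qy$. Replacing $x$ by $exf$ and $y$ by $fye$, we may assume $x\in eSf$ and $y\in fSe$. Knast's identity then reads
$$(xy)^\omega x(ts)^\omega=(xy)^\omega s(ts)^\omega.$$
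Multiplying on the left by $p=p(xy)^\omega$ gives "1". For "2", take $s=t=e$. □

The next proposition is the heart of the proof. It extends the induction of Klíma and Polák [4] from words to paths.

**Proposition 10.** *Let $u$ and $v$ be paths from $e$ to $f$, and let $p\in Se$. If $u\sim_kv$ for some $k\ge d(p)$, then $p\cdot u=p\cdot v$.*

*Proof.* We argue by induction on $d(p)$. Let $x$ and $y$ be the longest prefixes of $u$ and $v$ with $p\cdot x\mathrel{\mathcal R}p\mathrel{\mathcal R}p\cdot y$. If $x=u$ and $y=v$, we are done by Lemma 9(2). By symmetry, we may thus assume $u=xau'$ with $a\in A$. Then $p\cdot xa<_{\mathcal R}p$, and in particular $k\ge1$.

The edge $a$ occurs in neither $x$ nor $y$. For if $za$ were a prefix of one of them, then $z$ and $x$ would both end at the source of $a$. Lemma 9(2) would give $p\cdot z=p\cdot x$, and so $p\cdot xa=p\cdot za\mathrel{\mathcal R}p$, a contradiction.

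Since $a$ does occur in $v$, we can write $v=ybv'$ with $b\in A$. By the same argument, $b$ occurs in neither $x$ nor $y$. Write $\sim$ for $\sim_{k-1}$. The induction hypothesis applies to $p\cdot xa$ and to $p\cdot yb$ with this relation.

*Case $a=b$.* We have $u'\sim v'$ by (S2), and $p\cdot x=p\cdot y$ by Lemma 9(2). Induction gives $p\cdot xau'=p\cdot xav'=p\cdot yav'$.

*Case $a\ne b$.* The same edges occur in $u$ and $v$, so $b$ occurs in $u'$ and $a$ occurs in $v'$. Factorize at their first occurrences:
$$u=x\,a\,\underbrace{s\,b\,u''}_{u'},\qquad v=y\,b\,\underbrace{t\,a\,v''}_{v'}.$$
Applying (S2) to $a$ and to $b$ gives $u'\sim v''$ and $u''\sim v'$. By (S1), it follows that $u'\sim sb\,v'$ and $v'\sim ta\,u'\sim tasb\,v'$. Iterating, we get
$$u'\sim sb\,(tasb)^\omega v'\qquad\text{and}\qquad v'\sim(tasb)^\omega v'.$$
As $tasb$ is a cycle at the target of $b$, each equivalence relates two paths with the same endpoints. Induction gives
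$$\begin{aligned}
p\cdot u&=p\cdot xa\,sb\,(tasb)^\omega v'&&=(p\cdot x)\cdot as\,(bt\,as)^\omega\,bv',\\
p\cdot v&=p\cdot yb\,(tasb)^\omega v'&&=(p\cdot y)\cdot(bt\,as)^\omega\,bv'.
\end{aligned}$$
The path $as$ leads from the source of $a$ to the source of $b$, and $bt$ leads back. So the two right-hand sides are equal by Lemma 9(1), applied to $p\cdot x$, $p\cdot y$, $g(as)$ and $g(bt)$. □

It remains to return from paths to words. To allow for missing predicates, we cut one word at a first and a last occurrence, an idea taken from Lemmas 21 and 23 of [7].

**Proposition 11.** *If $u,v\in\Gamma^+$ belong to the same $\mathcal C$-monomials of degree at most $(n+1)^2$, then $h(u)$ and $h(v)$ lie in the same $\preceq$-class.*

*Proof.* By symmetry, it suffices to show $h(v)\preceq h(u)$. Note that $\Gamma^*P\Gamma^*$ is a $\mathcal C$-monomial for every monomial $P$. If $|u|\le n+1$, then $v$ has the factor $u$ and no factor of length $|u|+1$, so $v=u$. We may therefore assume $\hat u=axb$ with $a,b\in A$.

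Let $z\in A^*$ with $|z|\le n-1$. If $azb$ is a subword of one of $\hat u,\hat v$, then it is a subword of the other. To see this, apply Lemma 4 to the factor of $u$ or $v$ reaching from this occurrence of $a$ to this occurrence of $b$. For the resulting monomial $P$, both $u$ and $v$ lie in $\Gamma^*P\Gamma^*$, which proves the claim.

In particular, $ab$ is a subword of $\hat v$. Let $w$ be the factor of $v$ reaching from the first occurrence of the window $a$ to the last occurrence of the window $b$, and write $\hat w=ayb$. Now $z$ is a subword of $x$ if and only if $azb$ is a subword of $\hat u$, and $z$ is a subword of $y$ if and only if $azb$ is a subword of $\hat v$. Hence $x\sim_{n-1}y$. Both paths lead from the target of $a$ to the source of $b$, so Lemma 3 and Proposition 10 give
$$h(u)=(p\cdot x)\,r=(p\cdot y)\,r=h(w).$$

If $\min\in\mathcal C$, then $a\Gamma^*$ is a $\mathcal C$-monomial containing $u$, so $w$ starts at the first position of $v$. Dually, if $\max\in\mathcal C$, then $w$ ends at the last position of $v$. Thus $v\in\langle w\rangle$, and (1) gives $h(v)\preceq h(w)=h(u)$. □

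*Proof (Theorem 8).* Lemma 1 gives "1 ⇔ 2", and "3 ⇒ 4" is immediate.

"2 ⇒ 3": Lemma 2 gives $\mathrm{Synt}(L)\in\mathbf B_1$. The second condition is a general property of Boolean combinations of ideals, cf. [2]. Let $s\preceq t\preceq s$ in $\mathrm{Synt}(L)$. By (1), there are words $u_0,u_1,\ldots$ with $u_{i+1}\in\langle u_i\rangle$ whose images alternate between $s$ and $t$. A $\mathcal C$-monomial containing some $u_i$ contains all later ones. So membership of $u_i$ in $L$ is eventually constant, and $s\in h_L(L)$ if and only if $t\in h_L(L)$.

"4 ⇒ 2": By Proposition 11, membership in $L$ is determined by membership in the finitely many $\mathcal C$-monomials of degree at most $(|S|+1)^2$. Hence $L$ is a Boolean combination of them. □

**Corollary 12.** *For each $\mathcal C\subseteq\{\min,\max\}$, one can decide whether a given regular language is definable in $\Sigma_1[<,+1,\mathcal C]$, and whether it is definable in $\mathbb B\Sigma_1[<,+1,\mathcal C]$.*

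*Proof.* Compute the ordered syntactic semigroup and test "4" in Theorem 5 or "3" in Theorem 8. □

## 6 Summary

We have proved all eight characterizations of [7] from one recoding and two inductions on the $\mathcal R$-order. For dot-depth one, Proposition 10 replaces the comparison of an $\mathcal R$-factorization with an $\mathcal L$-factorization. In the proof of sufficiency, the choice of signature matters only in the last paragraph of Proposition 11.

Table 1 compares the degree bounds. Ours are smaller for every non-trivial semigroup. Moreover, the monomials used in Propositions 7 and 11 have at most $n+1$ non-empty factors $w_i$.

| Logic | Algebra | Degree in [7] | Degree here | |
|---|---|---|---|---|
| $\Sigma_1[<,+1,\mathcal C]$, any $\mathcal C$ | $\preceq$-ideals in $\mathbf B_{1/2}$ | $<2n^3+n^2$ | $\le(n+1)^2$ | Thm. 5 |
| $\mathbb B\Sigma_1[<,+1,\min,\max]$ | $\mathbf B_1$ | $<4n^2$ | $\le(n+1)^2$ | Thm. 8 |
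| $\mathbb B\Sigma_1[<,+1,\min]$ | $\mathcal R$-classes in $\mathbf B_1$ | $<8n^2$ | $\le(n+1)^2$ | Thm. 8 |
| $\mathbb B\Sigma_1[<,+1,\max]$ | $\mathcal L$-classes in $\mathbf B_1$ | $<8n^2$ | $\le(n+1)^2$ | Thm. 8 |
| $\mathbb B\Sigma_1[<,+1]$ | $\mathcal J$-classes in $\mathbf B_1$ | $<12n^2$ | $\le(n+1)^2$ | Thm. 8 |

Table 1: Sufficient degrees for a recognizing semigroup with $n$ elements.
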